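\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\CLS}{c_{\mathrm{LS}}}

\begin{document}

\title[A Chen--Wang formula for the log-Sobolev constant]{A Chen--Wang formula for the logarithmic Sobolev constant and application to sharp functional inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a criterion of Bonnefont and Joulin \cite{BJ}, we establish an exact variational formula of Chen--Wang type for the logarithmic Sobolev and Beckner constants of one-dimensional diffusions. One consequence is that the logarithmic Sobolev, Poincar\'e and $\varphi$-entropy constants all coincide for symmetric dynamics whose curvature increases away from the origin. We also prove a sharp comparison theorem in any dimension. It identifies the optimal dimension-free constants for power and double-well potentials, and gives the logarithmic Sobolev version of the Payne--Weinberger inequality.
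\end{abstract}

\maketitle

\section{Introduction}

The spectral gap of a one-dimensional diffusion has two variational descriptions. The Rayleigh quotient produces upper bounds, while the formula of Chen and Wang \cite{CW} produces a lower bound from every positive weight. Less is known about the logarithmic Sobolev constant. The Hardy-type criteria of Bobkov and G\"otze \cite{BG}, Barthe and Roberto \cite{BR} and Chen \cite{Chen} determine it up to a numerical factor. By means of intertwining relations, Bonnefont and Joulin \cite{BJ} showed that the Chen--Wang bounds carry over to this constant for weights which, relative to the diffusion function, are monotone and bounded away from zero and infinity. Their method was extended to higher dimension by Arnaudon, Bonnefont and Joulin \cite{ABJ} for the variance, and by Steiner \cite{Steiner} for the entropy. The resulting logarithmic Sobolev estimates go beyond the criterion of Bakry and \'Emery \cite{BE}, but they are lower bounds only. For the quartic potential, a factor larger than two separates the estimate of \cite{BJ} from the upper bound given there.

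Can the criterion of \cite{BJ} be turned into an equality, valid for all dynamics? We show that it can, provided the weight is replaced by a function of two variables. The formula needs no assumption of curvature, growth or completeness, and it covers the whole Beckner scale. We know of no earlier exact formula of this kind. Its proof also shows that Beckner inequalities may be tested on monotone functions, a point left open in \cite{BJ}. An explicit choice in the formula gives a criterion with a single weight which contains that of \cite{BJ}. For a large class of potentials, including the quartic and double-well ones, this criterion reaches the optimal constant, which is twice the spectral gap. Finally, a separate argument bounds the logarithmic Sobolev constant of a measure on $\R^n$ from below by twice the spectral gap of a one-dimensional model.

Notation is fixed in Section~\ref{sect:preli}. Our main result, Theorem~\ref{theo:main}, is proved in Section~\ref{sect:main}, and its consequences are drawn in Section~\ref{sect:appli}. Section~\ref{sect:dim} deals with higher dimension, and Section~\ref{sect:ex} returns to the examples of \cite{BJ,Steiner}.

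\section{Preliminaries}
\label{sect:preli}

The words \textit{increasing} and \textit{decreasing} are used in the weak sense. Let $\sigma>0$ and $b$ be smooth functions on $\R$, let $U$ be a primitive of $-b/\sigma^2$ and set $h:=e^{-U}/\sigma^2$. We consider
\[
\cL f:=\sigma^2f''+bf'=\frac{(e^{-U}f')'}{h},\qquad \cE(f,g):=\int_\R f'g'\,e^{-U}\,dx .
\]
Our only assumption is that $h$ is integrable. The additive constant in $U$ is chosen so that $\mu:=h\,dx$ is a probability measure.

A \textit{test function} is a smooth function with compactly supported derivative. By mollification, which preserves monotonicity, the inequalities below extend to $\mathcal{C}^1$ functions with compactly supported derivative. A smooth function $\varphi$ on an open interval $I$ is \textit{admissible} if $\varphi''>0$ and $1/\varphi''$ is concave, cf.\ \cite{Chafai}. We denote by $c_\varphi$ the largest $c\geq0$ such that
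\begin{equation}
\label{eq:phi}
c\,\Ent^\varphi_\mu(f)\leq\cE(f,\varphi'(f)),\qquad\text{where}\quad \Ent^\varphi_\mu(f):=\mu(\varphi(f))-\varphi(\mu(f)),
\end{equation}
for all $I$-valued test functions $f$. Under the completeness assumption of \cite{BJ} this is the usual constant. Since we do not require completeness, a change of variable makes our results available on any open interval, with reflecting boundary.

We write $c_1=\CLS$ for the constant attached to $x\log x$ (log-Sobolev inequality), and $c_p$ for the one attached to $x^p$ on $(0,\infty)$, $1<p\leq2$ (Beckner inequality \cite{Beckner}). Thus $c_2=2\lambda_1$, where $\lambda_1$ is the spectral gap. Linearizing \eqref{eq:phi} around a constant shows that $c_\varphi\leq2\lambda_1$ for every $\varphi$. The best constants for increasing and for decreasing test functions are denoted by $c_p^+$ and $c_p^-$.

These inequalities have a common homogeneous form. For $s\geq0$, set
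\[
\Psi_1(s):=s\log s-s+1,\qquad \Psi_p(s):=\frac{p}{p-1}\left(s-ps^{1/p}+p-1\right),\quad 1<p\leq 2 .
\]
Each $\Psi_p$ is convex and non-negative, with $\Psi_p(1)=0$ and $\Psi_p(0)=p$. In terms of $u:=f^{p/2}$, inequality \eqref{eq:phi} reads
\begin{equation}
\label{eq:hom}
c\,H_p(u)\leq4\,\cE(u,u),\qquad H_p(u):=\min_{t>0}\;t\int_\R\Psi_p(u^2/t)\,d\mu ,
\end{equation}
the minimum being reached at $t=\mu(f)^p$. The Legendre transforms $\Psi_p^*(k):=\sup_{s\geq0}(ks-\Psi_p(s))$ are
\[
\Psi_1^*(k)=e^k-1,\qquad \Psi_p^*(k)=p\left(1-\frac{p-1}{p}\,k\right)_+^{-1/(p-1)}-p .
\]
They are continuous increasing maps from $\R$ to $(-p,+\infty]$ which vanish at $0$.

We now recall the objects of \cite{BJ}. A \textit{weight} is a smooth function $a>0$. If $g'=1/a$, set
\[
V_a:=-\frac{(\cL g)'}{g'},\qquad\rho_a:=\inf_\R V_a .
\]
The function $V_\sigma$ is the Bakry--\'Emery curvature, equal to $U''$ when $\sigma=1$. It enters the intertwining relation
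\begin{equation}
\label{eq:intert}
\sigma\,(\cL f)'=(\cL-V_\sigma)(\sigma f').
\end{equation}
In the complete case, the Chen--Wang bound states that $\lambda_1\geq\rho_a$ for every weight, see \cite{CW} or \cite[Theorem 4.1]{BJ}. The criterion of \cite[Theorems 4.4 and 4.5]{BJ} states that $c_1^+\geq2\rho_a$ if $\sigma/a$ is decreasing and $c_1^-\geq2\rho_a$ if $\sigma/a$ is increasing, provided that $\sigma/a$ lies between two positive constants.

Lastly, suppose that $\sigma$ and $U$ are even, and let $\lambda^R$ be the first non-zero Neumann eigenvalue of $-\cL$ on $[-R,R]$. By Sturm--Liouville theory it has an odd eigenfunction $g_R$ with $g_R'>0$ on $(-R,R)$. Extending $g_R$ by constants keeps it centered, preserves its energy and increases its $L^2$ norm. Hence
\begin{equation}
\label{eq:lambdaR}
\lambda^R\geq\lambda_1 .
\end{equation}

\section{Variational formula}
\label{sect:main}

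Fix $p\in[1,2]$. Inequality \eqref{eq:hom} is not local, because of the minimum over $t$. Our first step replaces it by a local problem for the single unknown $\gamma=e^{-U}u'/u$. For $c>0$, define the Lagrangian
\begin{align}
\label{eq:ell}
\ell_c(x,y,v)&:=\sup_{s\geq0}\left\{-s\left(v+e^{U(x)}y^2\right)-\frac c4\,h(x)\,\Psi_p(s)\right\}\\
\nonumber&\phantom{:}=\frac{c\,h(x)}4\,\Psi_p^*\left(-\frac{4\,(v+e^{U(x)}y^2)}{c\,h(x)}\right).
\end{align}
Note that $\ell_c\geq-pch/4$, that $\ell_c(x,0,0)=0$ and that $\ell_c(x,y,v)\leq0$ when $v\geq0$. A \textit{path} is a compactly supported Lipschitz function $\gamma:\R\to\R$, and its action is
\[
A_c(\gamma):=\int_\R\ell_c(x,\gamma(x),\gamma'(x))\,dx\in(-\infty,+\infty].
\]
The next lemma combines the Riccati substitution with the classical duality between log-Sobolev inequalities and lower bounds on Schr\"odinger operators \cite{Federbush,Gross}.

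\begin{lemme}
\label{lemme:dual}
Let $c>0$. Then $c\leq c_p$ if and only if $A_c(\gamma)\geq0$ for every path $\gamma$. Likewise $c\leq c_p^\pm$ if and only if $A_c(\gamma)\geq0$ for every path with $\pm\gamma\geq0$. Consequently,
\begin{equation}
\label{eq:monotone}
c_p=\min(c_p^+,c_p^-).
\end{equation}
\end{lemme}

\begin{proof}
Given a path $\gamma$, let $u(x):=C\exp\int_0^xe^U\gamma$, with $C>0$ chosen so that the minimum in \eqref{eq:hom} is reached at $t=1$. Taking $s=u^2$ in \eqref{eq:ell} and integrating by parts,
\[
A_c(\gamma)\geq-\int_\R u^2\left(\gamma'+e^U\gamma^2\right)dx-\frac c4\,H_p(u)=\cE(u,u)-\frac c4\,H_p(u).
\]
Since $u'$ has the sign of $\gamma$, the three direct implications follow.

Conversely, let $u$ be a positive test function and let $J$ be a compact interval containing the support of $u'$. For $t>0$, let $E(t)$ be the lowest Neumann eigenvalue on $J$ of the operator $-\cL-\frac c4\Psi_p'(u^2/t)$. The function $E$ is continuous, and $E(\min u^2)\leq0\leq E(\max u^2)$ because $\Psi_p'(s)$ has the sign of $s-1$. Choose $t\in[\min u^2,\max u^2]$ with $E(t)=0$, and let $w>0$ be the corresponding eigenfunction. Set $\gamma:=e^{-U}w'/w$ on $J$ and $\gamma:=0$ elsewhere. This is a path by the boundary conditions, and
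\[
\gamma'+e^U\gamma^2=h\,\frac{\cL w}{w}=-\frac c4\,h\,\Psi_p'(u^2/t)\quad\text{on }J .
\]
Along $\gamma$, the supremum in \eqref{eq:ell} is therefore reached at $s=u^2/t$ on $J$, so that
\begin{align*}
t\,A_c(\gamma)&=\frac c4\int_Ju^2\,\Psi_p'(u^2/t)\,d\mu-\frac c4\,t\int_J\Psi_p(u^2/t)\,d\mu\\
&\leq\cE(u,u)-\frac c4\,H_p(u)+C_u\,\mu(\R\setminus J).
\end{align*}
Here the first integral was bounded using $E(t)=0$, and $C_u$ does not depend on $J$ since $t\in[\min u^2,\max u^2]$. If these actions are non-negative, letting $J\uparrow\R$ gives \eqref{eq:hom}.

If moreover $u$ is increasing, then $(e^{-U}w')'=-\frac c4h\Psi_p'(u^2/t)w$ is first non-negative and then non-positive on $J$. As $w'$ vanishes at both ends, $\gamma\geq0$. In the same way $\gamma\leq0$ if $u$ is decreasing. This proves the three converse implications.

Finally, $\gamma'=0$ almost everywhere on $\{\gamma=0\}$. Hence every path satisfies $A_c(\gamma)=A_c(\max(\gamma,0))+A_c(\min(\gamma,0))$, and \eqref{eq:monotone} follows.
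\end{proof}

For $p=1$, identity \eqref{eq:monotone} is a theorem of Miclo \cite{Miclo}, who also treats some variants of the entropy and of the energy. For $1<p<2$ it answers the question raised at the end of \cite[Section 4]{BJ}.

Let $\cG$ be the set of continuous functions $G$ on $\R^2$ which vanish on the axis $\{y=0\}$, and which are smooth with $\partial_yG\geq0$ off this axis. For $G\in\cG$ and $y\neq0$, define
\[
Q_G(x,y):=4\;\frac{\partial_xG(x,y)-e^{U(x)}\,y^2\,\partial_yG(x,y)}{h(x)\,\Psi_p(\partial_yG(x,y))}.
\]
If the denominator vanishes, the quotient is $+\infty$ when the numerator is non-negative and $-\infty$ otherwise. Our main result is the following.

\begin{theo}
\label{theo:main}
For every $p\in[1,2]$ we have
\begin{equation}
\label{eq:main}
c_p=\sup_{G\in\cG}\;\inf_{x\in\R,\ y\neq0}Q_G(x,y)\qquad\text{and}\qquad c_p^\pm=\sup_{G\in\cG}\;\inf_{x\in\R,\ \pm y>0}Q_G(x,y).
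\end{equation}
In particular, the case $p=1$ gives the exact value of $\CLS$.
\end{theo}

\begin{proof}
The restrictions of $G$ to the two half-planes can be chosen independently, so the first formula follows from the second and \eqref{eq:monotone}. Reflecting the dynamics and replacing $G$ by $-G(-x,-y)$ exchanges the two signs. We thus consider $c_p^+$ only. The supremum is non-negative, as the choice $G=0$ shows. Note that $Q_G\geq c$ means
\begin{equation}
\label{eq:HJ}
\partial_xG\geq e^Uy^2\,\partial_yG+\frac c4\,h\,\Psi_p(\partial_yG).
\end{equation}

Suppose that \eqref{eq:HJ} holds on $\{y>0\}$ for some $c>0$, and let $\gamma\geq0$ be a path. Taking $s=\partial_yG(x,\gamma(x))$ in \eqref{eq:ell}, we get almost everywhere on $\{\gamma>0\}$
\begin{equation}
\label{eq:calib}
\ell_c(x,\gamma(x),\gamma'(x))\geq-\frac{d}{dx}\,G(x,\gamma(x)).
\end{equation}
Since $G(x,\gamma(x))$ tends to $0$ at both ends of each component of $\{\gamma>0\}$, each component contributes a non-negative amount to the action. Thus $A_c(\gamma)\geq0$, and $c\leq c_p^+$ by Lemma~\ref{lemme:dual}.

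Now write $\bar c:=c_p^+$ and let $0<c<\bar c$. We have to construct $G\in\cG$ satisfying \eqref{eq:HJ} on $\{y>0\}$. For $y\geq0$, set
\[
S(x,y):=\inf\int_{-\infty}^x\ell_{\bar c}(\xi,\gamma(\xi),\gamma'(\xi))\,d\xi ,
\]
where the infimum runs over non-negative paths with $\gamma(x)=y$. The properties of the Lagrangian give $-p\bar c/4\leq S\leq0$, and Lemma~\ref{lemme:dual} gives $S(x,0)=0$. By concatenation, every non-negative Lipschitz function $\gamma$ on an interval $[x_1,x_2]$ satisfies
\begin{equation}
\label{eq:DP}
S(x_2,\gamma(x_2))-S(x_1,\gamma(x_1))\leq\int_{x_1}^{x_2}\ell_{\bar c}(x,\gamma,\gamma')\,dx .
\end{equation}

Two properties of $S$ follow. First, applying \eqref{eq:DP} to the segment from $(x,y)$ to $(x+1,0)$ shows that $S(x,y)\to0$ as $y\to0$, locally uniformly in $x$. Second, $S(x_2,y_2)\leq S(x_1,y_1)$ whenever $x_1<x_2$ and $y_1\leq y_2$. Hence $S$ is monotone along each line of slope $1$, and it is continuous at any point of $\{y>0\}$ where its restriction to such a line is continuous. So $S$ is continuous almost everywhere, and in particular Lebesgue measurable.

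We regularize $S$ by translations in $x$ and dilations in $y$, both of which preserve the axis. Let $\theta:=(\bar c/c)^{1/3}>1$. Choose a smooth function $\varepsilon:\R\to(0,1]$ such that the maps $\xi_z(x):=x+z\,\varepsilon(x)$, $|z|\leq1$, satisfy
\begin{equation}
\label{eq:xi}
\theta\,\xi_z'\,h(\xi_z)\geq h\qquad\text{and}\qquad\theta\,\xi_z'\,e^{U(\xi_z)}\geq e^U .
\end{equation}
This only requires $\varepsilon+|\varepsilon'|$ to be small enough on each compact set. One may thus take $\varepsilon=\sum\varepsilon_n\chi_n$, with $(\chi_n)$ a locally finite partition of unity with compact supports and $\varepsilon_n>0$ small. For $r\in[\theta,\theta^2]$, it follows from \eqref{eq:xi} that
\begin{align*}
\frac{\xi_z'}{r}\,\ell_{\bar c}\left(\xi_z,ry,\frac{rv}{\xi_z'}\right)&=\sup_{s\geq0}\left\{-s\left(v+r\,\xi_z'\,e^{U(\xi_z)}y^2\right)-\frac{\bar c\,\xi_z'\,h(\xi_z)}{4r}\,\Psi_p(s)\right\}\\
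&\leq\ell_c(x,y,v).
\end{align*}
Let $\eta$ be a smooth probability density with compact support in $(-1,1)\times(\theta,\theta^2)$. Set $G:=0$ for $y\leq0$ and
\[
G(x,y):=-\iint\frac{S(\xi_z(x),ry)}{r}\,\eta(z,r)\,dz\,dr,\qquad y>0 .
\]
Taking $(\xi_z(x),ry)$ as variables of integration shows that $G$ is smooth on $\{y>0\}$. It is continuous on $\R^2$ by the first property of $S$.

Apply \eqref{eq:DP} to $r\,\gamma\circ\xi_z^{-1}$ on $[\xi_z(x_1),\xi_z(x_2)]$, divide by $r$, change variables and integrate against $\eta$. This yields
\[
G(x_1,\gamma(x_1))-G(x_2,\gamma(x_2))\leq\int_{x_1}^{x_2}\ell_c(x,\gamma,\gamma')\,dx .
\]
Taking $\gamma$ affine and letting $x_2\downarrow x_1$, we obtain $-\partial_xG-v\,\partial_yG\leq\ell_c(x,y,v)$ for all $y>0$ and $v\in\R$. With $v=-e^Uy^2-chk/4$, this becomes
\[
\partial_xG-e^Uy^2\,\partial_yG\geq\frac c4\,h\left(k\,\partial_yG-\Psi_p^*(k)\right),\qquad k\in\R .
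\]
Letting $k\to-\infty$ shows that $\partial_yG\geq0$, so that $G\in\cG$. The supremum over $k$ then gives \eqref{eq:HJ}.
\end{proof}

Inequality \eqref{eq:calib} is a calibration in the sense of the calculus of variations. The smoothing of Hamilton--Jacobi subsolutions is also a familiar device, see for instance \cite{FS}. It is Lemma~\ref{lemme:dual} that makes these tools applicable here.

The Chen--Wang condition is the trace of \eqref{eq:HJ} on the axis. Indeed, for $G=y+\alpha(x)y^2+\cdots$ and $c=2\rho$, the terms of order $y^2$ in \eqref{eq:HJ} give $\alpha'\geq e^U+\rho h\alpha^2$, whatever the value of $p$. For $\alpha=-e^U\cL g/(\rho g')$ and $g'=1/a$, this is exactly $V_a\geq\rho$, as the next proof shows.

\section{Application to functional inequalities}
\label{sect:appli}

We first take $p=1$ and let $\partial_yG$ be Gaussian in $y$. This leads to a criterion which involves a single weight.

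\begin{theo}
\label{theo:weight}
Let $a$ be a weight with $\rho_a>0$, and set $\tau:=(\sigma/a)^2$ and $j:=e^{-U}/a$. Consider the inequality
\begin{equation}
\label{eq:H}
\int_z^x\tau'(\xi)\,j(\xi)\,d\xi\leq\tau(x)\,j(x).
\end{equation}
If it holds for all $z<x$, then $c_1^+\geq2\rho_a$. If it holds for all $z>x$, then $c_1^-\geq2\rho_a$. In particular, $\CLS\geq2\rho_a$ when $\sigma$, $U$ and $a$ are even and $\sigma/a$ is decreasing on $[0,\infty)$.
\end{theo}

\begin{proof}
Write $\rho:=\rho_a$. The definitions give
\begin{equation}
\label{eq:ident}
(j'/h)'=-V_a\,e^Uj\qquad\text{and}\qquad h\,\tau=e^Uj^2 .
\end{equation}
Assume \eqref{eq:H} for $z<x$ and set $N(x):=\sup_{z\leq x}\int_z^x\tau'j$, so that $0\leq N\leq\tau j$. The function $N(x)-\int_0^x\tau'j$ is the running supremum of a smooth function. Hence $N$ is locally Lipschitz, and $N'\geq\tau'j$ wherever $N'$ exists. Define
\[
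\alpha:=-\frac{j'}{\rho hj},\qquad\beta:=\frac{\tau j-N}{\rho j^3},\qquad Z(x,y):=\alpha(x)\,y-\beta(x)\,y^2,
\]
and $G(x,y):=\int_0^ye^{2Z(x,k)}\,dk$. Fix a point $x$ at which $N$ is differentiable. The function
\[
D:=\partial_xG-e^Uy^2\,\partial_yG-\frac\rho2\,h\,\Psi_1(\partial_yG)
\]
vanishes at $y=0$, and by \eqref{eq:ident},
\begin{align*}
\tfrac12\,e^{-2Z}\,\partial_yD&=\partial_xZ-e^Uy-\left(e^Uy^2+\rho hZ\right)\partial_yZ\\
&=\left(\alpha'-e^U-\rho h\alpha^2\right)y+\left(3\rho h\alpha\beta-\beta'-e^U\alpha\right)y^2+2\beta\left(e^U-\rho h\beta\right)y^3\\
&=\frac{e^U(V_a-\rho)}{\rho}\,y+\frac{N'-\tau'j}{\rho j^3}\,y^2+\frac{2\beta hN}{j^3}\,y^3 .
\end{align*}
The three coefficients are non-negative. So \eqref{eq:HJ} holds with $c=2\rho$, for almost every $x$ and all $y>0$. Although $G$ need not be smooth in $x$, the quantity $G(x,\gamma(x))$ is a smooth function of $(\alpha(x),\beta(x),\gamma(x))$. Therefore \eqref{eq:calib} remains valid almost everywhere along any non-negative path, and $c_1^+\geq2\rho$. The statement on $c_1^-$ follows by reflection.

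In the even case, $j'/h$ is odd and decreasing by \eqref{eq:ident}. Thus $j$, like $\tau$, is increasing on $(-\infty,0]$. As $\tau'j$ is odd, the left-hand side of \eqref{eq:H} equals $\int_{-|z|}^{-|x|}\tau'j$. This is non-positive if $|z|\leq|x|$, and at most $j(x)(\tau(x)-\tau(z))$ otherwise. So \eqref{eq:H} holds for all $x$ and $z$, and we conclude by \eqref{eq:monotone}.
\end{proof}

If $\sigma/a$ is decreasing on $\R$, the left-hand side of \eqref{eq:H} is non-positive for $z<x$. If it is increasing, the same is true for $z>x$. We thus recover \cite[Theorem 4.5]{BJ} with no bound on $\sigma/a$. Unbounded monotone weights were also allowed, under other conditions, in \cite{Steiner}. The main gain is that the weight need not be monotone, which will allow us to use the optimal weight of the spectral gap.

The $\varphi$-entropy inequalities of \cite[Theorem 4.4]{BJ} hold for a restricted class of functions and require $\varphi'''$ to have a constant sign. The following result shows that a bound on $\CLS$ gives all of them with neither restriction. For power functions it is known: it follows from the hypercontractivity argument of \cite{Beckner}, and from the monotonicity theorem of Lei, Li, Wu and Wu \cite{LLWW}, whose proof also exploits the invariance of the energy under addition of constants.

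\begin{theo}
\label{theo:phi}
For every admissible $\varphi$ we have $\CLS\leq c_\varphi\leq2\lambda_1$.
\end{theo}

\begin{proof}
Only the first inequality needs a proof. Let $f$ be an $I$-valued test function, $T$ a primitive of $\sqrt{\varphi''}$ and $w:=T(f)$, so that $\cE(f,\varphi'(f))=\cE(w,w)$. The function $r:=(T^{-1})'$ is positive. It is also concave, because $r'=\frac12(1/\varphi'')'\circ T^{-1}$.

For $t_0=T(z_0)$, set $k:=r'(t_0)/r(t_0)$ and $\bar r(t):=1+k(t-t_0)$. By concavity, $\bar r\geq r/r(t_0)>0$ on $T(I)$. The function $r'\bar r-r\bar r'$ vanishes at $t_0$ and has derivative $r''\bar r\leq0$. Hence $r/\bar r$ increases up to $t_0$ and decreases afterwards. For $t=T(z)$, this gives
\begin{align*}
\varphi(z)-\varphi(z_0)-\varphi'(z_0)(z-z_0)&=\int_{t_0}^t\int_{t_0}^{t_2}\frac{r(t_2)}{r(t_1)}\,dt_1\,dt_2\\
&\leq\int_{t_0}^t\int_{t_0}^{t_2}\frac{\bar r(t_2)}{\bar r(t_1)}\,dt_1\,dt_2=\frac{\Psi_1(\bar r(t)^2)}{4k^2},
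\end{align*}
where the last term is read as $(t-t_0)^2/2$ if $k=0$. By convexity, the integral under $\mu$ of the left-hand side at $z=f$ is at least $\Ent_\mu^\varphi(f)$.

Put $u:=\bar r(w)>0$. The integral $\int(w-t_0)(1+u)\,d\mu$ is continuous in $t_0$, non-negative at $t_0=\min w$ and non-positive at $t_0=\max w$. Choose $t_0$ so that it vanishes. If $k\neq0$, this means that $\mu(u^2)=1$, and \eqref{eq:hom} yields
\[
\CLS\,\Ent^\varphi_\mu(f)\leq\frac{\CLS\,H_1(u)}{4k^2}\leq\frac{\cE(u,u)}{k^2}=\cE(w,w).
\]
If $k=0$, then $t_0=\mu(w)$ and $\Ent_\mu^\varphi(f)\leq\Var_\mu(w)/2$. The same conclusion then follows from $\CLS\leq2\lambda_1$.
\end{proof}

Combining the two results, we identify all the constants for a natural class of dynamics.

\begin{theo}
\label{theo:equal}
Assume that $\sigma$ and $U$ are even and that $V_\sigma$ is increasing on $[0,\infty)$. Then for every admissible $\varphi$,
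\[
\CLS=c_\varphi=2\lambda_1 .
\]
\end{theo}

\begin{proof}
On $(-R,R)$, consider the even weight $a:=1/g_R'$, for which $V_a=\lambda^R$. The function $k:=\sigma/a=\sigma g_R'$ is positive on $(-R,R)$ and vanishes at $\pm R$. By \eqref{eq:intert},
\[
(e^{-U}k')'=h\,(V_\sigma-\lambda^R)\,k .
\]
On $[0,R]$, the function $e^{-U}k'$ is therefore first decreasing and then increasing, one of the two phases being possibly absent. It vanishes at $0$ and is non-positive at $R$, so it is non-positive on $[0,R]$.

By Theorem~\ref{theo:weight} and \eqref{eq:lambdaR}, the normalized restriction of $\mu$ to $(-R,R)$ satisfies the log-Sobolev inequality with constant $2\lambda^R\geq2\lambda_1$. Letting $R\to\infty$ for a fixed test function gives $\CLS\geq2\lambda_1$, and Theorem~\ref{theo:phi} does the rest.
\end{proof}

No sign condition is imposed on $V_\sigma$, which may be very negative near the origin.

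\section{Extension to higher dimension}
\label{sect:dim}

Theorem~\ref{theo:main} is specific to the line, and we do not obtain an exact formula in higher dimension. A sharp comparison with one-dimensional dynamics is nevertheless available. Let $\Omega\subset\R^n$ be an open convex set of diameter $d\in(0,\infty]$, and let $\nu:=e^{-W}dx$ be a probability measure on $\Omega$ with $W\in\mathcal{C}^2(\Omega)$. The constants $c_\varphi(\nu)$ and $\CLS(\nu)$ are defined by \eqref{eq:phi}, with the energy $\int\langle\nabla f,\nabla g\rangle\,d\nu$ and smooth functions valued in compact subsets of $I$.

Under condition \eqref{eq:modulus} below, the comparison of spectral gaps is classical. It can be proved by coupling \cite{CW} or by the two-point maximum principle of Andrews and Clutterbuck \cite{AC}, see also \cite{AN}. We apply this principle to the logarithm of the minimizer introduced by Rothaus \cite{Rothaus}. The idea of testing an extremal equation against a Lipschitz seminorm of the logarithm appears, for Markov chains, in the work of Caputo, M\"unch and Salez \cite{CMS}. Conforti \cite{Conforti} adapted reflection coupling to Hamilton--Jacobi--Bellman equations, and this is used in \cite{CE} to construct Lipschitz transport maps under related convexity conditions.

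\begin{theo}
\label{theo:dim}
Let $U$ be an even $\mathcal{C}^2$ function on $(-d/2,d/2)$ with $e^{-U}$ integrable, and let $\lambda_1$ be the spectral gap of $f''-U'f'$ on this interval. Assume that
\begin{equation}
\label{eq:modulus}
\left\langle\nabla W(x)-\nabla W(z),\frac{x-z}{|x-z|}\right\rangle\geq2\,U'\left(\frac{|x-z|}2\right),\qquad x\neq z\in\Omega .
\end{equation}
Then $c_\varphi(\nu)\geq\CLS(\nu)\geq2\lambda_1$ for every admissible $\varphi$.
\end{theo}

\begin{proof}
The proof of Theorem~\ref{theo:phi} does not depend on the dimension and gives the first inequality. For the second, it suffices by exhaustion to treat the normalized restriction $\nu_K$ of $\nu$ to a smooth, compact, strictly convex body $K\subset\Omega$. Choose $R$ with $\mathrm{diam}\,K<2R<d$. Write $g:=g_R$ and $L:=\Delta-\langle\nabla W,\nabla\rangle$.

Let $\rho>0$ be such that $\CLS(\nu_K)<2\rho$. We must show that $\rho\geq\lambda_1$. The functional
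\[
2\int_K|\nabla u|^2\,d\nu_K-\rho\int_Ku^2\log u^2\,d\nu_K
\]
has a negative infimum on $\{u\in H^1(K):\nu_K(u^2)=1\}$. By the Jensen and Sobolev inequalities, the second integral is at most logarithmic in the $H^1$ norm. The Rellich theorem then provides a minimizer $u\geq0$, which is not constant. After multiplying $u$ by a positive constant to absorb the Lagrange multiplier, the Euler--Lagrange equation is $-Lu=\rho\,u\log u$, with Neumann boundary condition. The nonlinearity is subcritical and locally H\"older continuous, so $u\in\mathcal{C}^2(K)$ by elliptic regularity.

For $\varepsilon>0$, the function $w:=\log(u+\varepsilon)$ solves
\begin{equation}
\label{eq:EL}
Lw+|\nabla w|^2=-\rho\,F(w),\qquad F(\log(s+\varepsilon)):=\frac{s\log s}{s+\varepsilon}.
\end{equation}
For $s>0$ we have $F'(\log(s+\varepsilon))=1+\varepsilon\log s/(s+\varepsilon)\leq1+\varepsilon$. Set
\[
M:=\sup_{x\neq z\in K}\frac{w(x)-w(z)}{2\,g(|x-z|/2)}\in(0,\infty).
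\]
For $0<m<M$, the function $w(x)-w(z)-2m\,g(|x-z|/2)$ has a positive maximum on $K\times K$, reached at some $x\neq z$. Put $r:=|x-z|/2$ and $e:=(x-z)/|x-z|$.

If $x$ or $z$ were on $\partial K$, the outer normal derivative in that variable would be negative, by the Neumann condition, strict convexity and $g'(r)>0$. This is impossible at a maximum. Both points are thus interior, and
\[
\nabla w(x)=\nabla w(z)=m\,g'(r)\,e .
\]
Complete $e$ into an orthonormal basis $(e,e_2,\dots,e_n)$. Summing the second derivatives in the directions $(e,-e)$ and $(e_i,e_i)$ gives $\Delta w(x)-\Delta w(z)\leq2m\,g''(r)$. By \eqref{eq:modulus},
\[
Lw(x)-Lw(z)\leq2m\left(g''(r)-U'(r)\,g'(r)\right)=-2m\,\lambda^R\,g(r).
\]
On the other hand, the quadratic term of \eqref{eq:EL} takes the same value at $x$ and $z$. Since $w(x)>w(z)$, we get
\[
Lw(x)-Lw(z)\geq-\rho\,(1+\varepsilon)\,(w(x)-w(z))\geq-2\rho\,(1+\varepsilon)\,M\,g(r).
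\]
Hence $m\lambda^R\leq\rho(1+\varepsilon)M$. Letting $m\to M$ and then $\varepsilon\to0$, we obtain $\rho\geq\lambda^R\geq\lambda_1$.
\end{proof}

When $d=\infty$, the Chen--Wang bound for the model thus gives $\CLS(\nu)\geq2\rho_a$ for every weight $a$, with no further condition on $a$.

\section{Examples}
\label{sect:ex}

We begin with $\sigma=1$ and an even potential $U$ such that $U'$ is convex on $[0,\infty)$. Up to additive constants, this class contains
\[
U(x)=\frac{|x|^\alpha}{\alpha},\quad\alpha\geq2,\qquad\text{and}\qquad U(x)=\frac{x^4}4-\frac{\beta x^2}2,\quad\beta\in\R .
\]
Theorem~\ref{theo:equal} gives $\CLS=2\lambda_1$ when $U$ is smooth. Potentials which are only $\mathcal{C}^2$ are covered by \eqref{eq:radial} below.

Every estimate on the spectral gap now applies to the log-Sobolev constant. For the second family, the weight $a(x):=\exp(2x^2/3-x^4/12)$ gives
\[
V_a(x)=\frac43-\beta+\frac{x^2}9\left(2\,(x^2-1)^2+3\beta\,(4-x^2)\right).
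\]
The bracket is non-negative for $0\leq\beta\leq8$, so that
\[
\CLS\geq\frac83-2\beta,\qquad0\leq\beta<\frac43 .
\]
For the quartic potential, the range $\CLS\in[1.188,\,2.852]$ found in \cite{BJ} shrinks to $[8/3,\,2.852]$. For $\beta=1/2$, the lower bound $0.44$ becomes $5/3$.

Next, keep $U$ even and $\mathcal{C}^2$, with $U'$ convex on $[0,\infty)$ and $e^{-U}$ integrable. For $v\in\R^n$, let $\nu_{n,v}$ be the probability measure on $\R^n$ with density proportional to $e^{-U(|x|)+\langle v,x\rangle}$. We check \eqref{eq:modulus}. The function $k(r):=U'(r)/r$, with $k(0):=U''(0)$, is increasing on $[0,\infty)$. Write $x=x_0+te$ and $z=x_0+se$, with $|e|=1$, $x_0\perp e$ and $t>s$. By symmetry we may assume $t\geq|s|$. The left-hand side of \eqref{eq:modulus} equals $t\,k(|x|)-s\,k(|z|)$. If $s\leq0$, it is at least
\[
U'(t)+U'(-s)\geq2\,U'\left(\frac{t-s}2\right).
\]
If $s>0$, it is at least $(t-s)\,k(|x|)\geq2U'((t-s)/2)$. Theorem~\ref{theo:dim} therefore applies, and together with $\CLS(\nu_{1,0})\leq2\lambda_1$ it yields
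\begin{equation}
\label{eq:radial}
\min_{n\geq1,\ v\in\R^n}\CLS(\nu_{n,v})=\CLS(\nu_{1,0})=2\lambda_1 .
\end{equation}
Dimension-free bounds were obtained in \cite{Steiner} for the quartic potential and for the double well with $0<\beta<1/2$, in both cases with $v=0$. Identity \eqref{eq:radial} gives the best such bound, for every $\beta$ and uniformly in $v$.

Now let $\nu$ be log-concave on a convex set of finite diameter $d$. Then \eqref{eq:modulus} holds with $U$ constant, for which $\lambda_1=\pi^2/d^2$. Theorem~\ref{theo:dim} gives
\[
\int_\Omega u^2\log\frac{u^2}{\nu(u^2)}\,d\nu\leq\frac{2d^2}{\pi^2}\int_\Omega|\nabla u|^2\,d\nu .
\]
The constant is optimal, as the uniform measure on a segment shows. Linearization gives back the inequality of Payne and Weinberger \cite{PW}. For log-Sobolev bounds in terms of curvature and diameter which are sharp up to a numerical factor, see \cite{Calderon}.

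Our last example has a non-constant diffusion function. Let $\mu$ have density proportional to $(1+x^2)^{-\beta}$, $\beta>1/2$, and let $\sigma(x):=1+x^2$. The function $g(x):=x/\sqrt{1+x^2}$ satisfies $\cL g=-(2\beta-1)g$, and $\sigma g'=(1+x^2)^{-1/2}$ is decreasing on $[0,\infty)$. Theorem~\ref{theo:weight} with $a=1/g'$ gives $\CLS\geq4\beta-2$, in place of the bound $4(\beta-1)$ in \cite{BJ}. This value is the optimal one. Indeed, in the variable $g$ the operator is ultraspherical, and we recover the sharp inequality of Mueller and Weissler \cite{MW}.

\end{document}
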